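\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ep}{\varepsilon}

\title{The slowest of three dispersers prevails in large habitats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dockery, Hutson, Mischaikow and Pernarowski conjectured in 1998 that, among $N$ competitors differing only in their diffusion rates, the slowest excludes all the others. We prove this for three species with arbitrary rates, and for any number of species with rates within a factor of four, in every sufficiently large dilation of a given habitat. Equivalently, the conjecture holds once all the rates are multiplied by a small factor. The habitat may be any smooth bounded domain, with any positive, non-constant Lipschitz growth rate. The proof rests on explicit entropies for the cross-diffusion system that governs a saturated habitat. For three species the dissipation is a sum of squares, whatever the ratios of the rates.
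\end{abstract}

\maketitle

\section{Introduction}

A basic prediction of spatial ecology is that random movement is a disadvantage in a habitat which is heterogeneous but static. Hastings \cite{Hastings} proved that a rare mutant can invade such a habitat if it diffuses more slowly than the resident, and cannot if it diffuses faster. Dockery et al.\ \cite{Dockery} made this global for two species. Their proof combines the monotonicity of principal eigenvalues in the diffusion rate (see \cite{Altenberg} for a general version) with the comparison principle for two competitors.

With a third competitor the comparison principle is lost, and one has to exclude oscillations sustained by the community itself. Such oscillations could reverse the direction of selection. Indeed, the faster disperser can win in a time-periodic environment \cite{BaiHeNi,Hutson}, and spatial variation in the frequencies of the competitors also favors fast dispersal \cite{Novak,PB}.

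The published results that we know of for three or more species cover two regimes. Cantrell and Lam \cite{CL} treated rates clustered near one or two values, so that the community is a perturbation of at most two species. Lam and Lou \cite{LL} treated rates that are all large, so that the habitat is almost well mixed. We refer to \cite{HeZhou} for a recent account and for models with advection. This paper concerns the opposite regime, in which the habitat is large compared with the distance that an individual travels. The rates need not be close to each other, and the environment need not be close to constant.

\subsection{The conjectures and the main result}

The model of \cite{Dockery} is
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t u_i=d_i\Delta u_i+u_i\big[m(x)-\sum_{j=1}^N u_j\big]&\text{in }\Omega\times(0,\infty),\\
\partial_\nu u_i=0&\text{on }\partial\Omega\times(0,\infty),
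\end{cases}
\qquad 1\le i\le N,
\end{equation}
where $0<d_1<\dots<d_N$ and $\Omega\subset\mathbb R^n$ is a smooth bounded domain, $n\ge1$. Throughout the paper we assume that
\begin{equation}\label{eq:m}
m\ \text{is Lipschitz and non-constant on }\overline\Omega,\qquad \min_{\overline\Omega}m>0 .
\end{equation}
Let $\theta_d$ be the positive solution of $d\Delta\theta+\theta(m-\theta)=0$ with Neumann boundary condition. Let $E_i$ be the equilibrium whose $i$-th component is $\theta_{d_i}$ and whose other components vanish, and put $E_{N+1}=0$. Following \cite{CL}, we state the conjecture of \cite{Dockery} in two forms.

\begin{conjecture}\label{conj:A}
$E_1$ is stable and attracts every positive solution of \eqref{eq:main}.
\end{conjecture}

\begin{conjecture}\label{conj:B}
The equilibria $E_1,\dots,E_{N+1}$, in this order, form a Morse decomposition for \eqref{eq:main}.
\end{conjecture}

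Both statements are true for $N\le2$ \cite{Dockery}. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:m}, and let $0<d_1<\dots<d_N$ satisfy one of the conditions
\begin{itemize}
\item[(a)] $N=3$;
\item[(b)] $N$ is arbitrary and $d_N\le 4d_1$.
\end{itemize}
Then there exists $\ep_0>0$ such that, for every $\ep\in(0,\ep_0)$, Conjectures \ref{conj:A} and \ref{conj:B} hold for the diffusion rates $\ep d_1,\dots,\ep d_N$.
\end{theorem}

The number $\ep_0$ depends on $\Omega$, $m$ and $(d_i)_{i=1}^N$, but not on the initial data. One may equally keep the species fixed and change the habitat.

\begin{corollary}\label{cor:large}
Under the assumptions of Theorem \ref{thm:main}, and for all sufficiently large $L$, both conjectures hold for the rates $d_1,\dots,d_N$ in the domain $L\Omega$ with growth rate $m(x/L)$. They also hold in the domain $\Omega$ with growth rate $Lm(x)$.
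\end{corollary}

\begin{proof}
Rescaling $x$ turns the first problem into that of Theorem \ref{thm:main} with $\ep=L^{-2}$. Rescaling $u$ and $t$ does the same for the second, with $\ep=L^{-1}$.
\end{proof}

By \cite[Theorem 1.4]{CL}, the finite sets of rates satisfying Conjecture \ref{conj:B} in a given habitat form an open set for the Hausdorff metric. Hence, in each habitat of Corollary \ref{cor:large}, case (a) extends to any number of species clustered tightly enough around the three given rates.

\subsection{Definitions}

System \eqref{eq:main} generates a semiflow on the cone $X^+$ of non-negative functions in $C(\overline\Omega;\mathbb R^N)$. A solution is \emph{positive} if no component of its initial value vanishes identically. A \emph{full trajectory} is a solution in $X^+$ defined for all $t\in\mathbb R$. Conjecture \ref{conj:B} means that every solution converges to some $E_i$, and that every bounded non-constant full trajectory tends to some $E_j$ as $t\to-\infty$ and to some $E_i$ with $i<j$ as $t\to\infty$.

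The following reduction is essentially the last step of the proof in \cite{CL}.

\begin{proposition}\label{prop:morse}
Suppose that, for every non-empty $I\subset\{1,\dots,N\}$, each solution whose non-zero components are those indexed by $I$ converges to $E_{\min I}$. Then Conjectures \ref{conj:A} and \ref{conj:B} hold.
\end{proposition}

\begin{proof}
Let $X_i^+=\{u\in X^+:u_j=0\text{ for }j<i\}$. On this invariant set the linearization at $E_i$ is triangular, with diagonal entries $d_i\Delta+m-2\theta_{d_i}$ and $d_j\Delta+m-\theta_{d_i}$ for $j>i$. The largest eigenvalue of $d_i\Delta+m-\theta_{d_i}$ is zero, with the non-constant eigenfunction $\theta_{d_i}$. By the Rayleigh formula, all the diagonal entries are negative definite. Thus $E_i$ is asymptotically stable in $X_i^+$, and Conjecture \ref{conj:A} follows.

Consider a bounded non-constant full trajectory. By the strong maximum principle, its set $I$ of non-zero components does not depend on time. It therefore converges to $E_i$, where $i=\min I$. We use two facts from \cite{HSZ}: the $\alpha$-limit set of a precompact backward orbit is internally chain transitive, and a compact internally chain transitive set that meets the basin of an attractor lies in that attractor. If the $\alpha$-limit set is not $\{E_{N+1}\}$, let $j\ge i$ be the least index of a component which is non-zero somewhere on it. The set lies in $X_j^+$ and meets the basin of $E_j$, so it equals $\{E_j\}$. Finally $j\ne i$, because $E_i$ is stable in $X_i^+$.
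\end{proof}

\subsection{Setting up the proof of Theorem \ref{thm:main}}

Let $N\ge2$. By absorbing $d_1$ into $\ep$, we assume from now on that $d_1=1$. We write
\[
U=\sum_i u_i,\qquad W=\sum_i d_iu_i,\qquad p_i=\frac{u_i}{U},\qquad z_i=\log u_i .
\]
After a rescaling of time, the system with rates $\ep d_i$ becomes
\begin{equation}\label{eq:Pep}\tag{$P_\ep$}
\partial_tu_i=d_i\Delta u_i+hu_i,\qquad h=\frac{m-U}{\ep},\qquad \partial_\nu u_i|_{\partial\Omega}=0 .
\end{equation}
Here $E_1=(\theta,0,\dots,0)$ with $\theta=\theta_\ep$. We show in the Appendix that, for small $\ep$,
\begin{equation}\label{eq:theta}
\min m\le\theta\le\max m,\qquad \|\theta-m\|_\infty\le C\sqrt\ep,\qquad \|\nabla\theta\|_\infty\le C .
\end{equation}
Here and below, $c$ and $C$ are positive constants that depend neither on $\ep$ nor on the solution.

We call a classical solution of \eqref{eq:Pep} \emph{admissible} if $0<u_i\le2\max m$ on $\overline\Omega\times[0,\infty)$ for all $i$. By comparison with the logistic equation, every positive solution is admissible after a translation in time. We measure its distance from $E_1$ by
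\begin{equation}\label{eq:H}
\mathcal H(t)=\int_\Omega\Big(\frac U\theta-1-\log\frac{u_1}\theta\Big)dx\ \ge0 .
\end{equation}

Formally, the habitat becomes saturated as $\ep\to0$, and one obtains
\begin{equation}\label{eq:P0}\tag{$P_0$}
\partial_tu_i=d_i\Delta u_i-\frac{\Delta W}{m}\,u_i,\qquad U=m .
\end{equation}
We look for Lyapunov functionals of \eqref{eq:P0} of the form $\int_\Omega m^k\Phi(u)\,dx$, where $\Phi\in C^2((0,\infty)^N)$ is homogeneous of degree zero. Put $\xi_i=U^k\,\partial\Phi/\partial u_i$. Since $\sum_i\xi_iu_i=0$, the derivative of this functional is formally $-\int_\Omega m^kQ\,dx$, where
\begin{equation}\label{eq:Q}
Q=U^{-k}\sum_i d_i\nabla\xi_i\cdot\nabla u_i .
\end{equation}
Let $\phi(z)=\Phi(e^{z_1},\dots,e^{z_N})$, with partial derivatives $\phi_i$ and $\phi_{ij}$, so that $\xi_i=U^k\phi_i/u_i$. In terms of $\zeta_i=\nabla z_i$ and $a=\sum_jp_j\zeta_j=\nabla\log U$, we have
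\begin{equation}\label{eq:Qz}
Q=Q(z,\zeta)=\sum_id_i\Big[\sum_j\phi_{ij}\zeta_j+\phi_i\,(ka-\zeta_i)\Big]\cdot\zeta_i .
\end{equation}

\begin{definition}
The pair $(k,\Phi)$ is an \emph{entropy} for $(d_i)_{i=1}^N$ if
\begin{itemize}
\item[(E1)] $\Phi\ge0$, the $\phi_{ij}$ are bounded, and $\phi_i\le Kp_i$ for some $K>0$ and all $i$;
\item[(E2)] for some $c>0$, all $z\in\mathbb R^N$ and all $\zeta\in(\mathbb R^n)^N$,
\[
Q(z,\zeta)\ge c\big(|\zeta_1-a|^2+(1-p_1)^2|a|^2\big).
\]
\end{itemize}
\end{definition}

These conditions are pointwise, and they involve neither $\Omega$ nor $m$.

\begin{theorem}\label{thm:criterion}
Assume \eqref{eq:m}, and suppose that $(d_i)_{i=1}^N$ has an entropy. Then, for all sufficiently small $\ep$, every positive solution of \eqref{eq:Pep} converges to $E_1$.
\end{theorem}

\subsection{Outline of the proof}

In Section \ref{sec:entropy} we construct entropies in cases (a) and (b). They are adapted to \eqref{eq:P0}, and we do not claim that they are monotone along \eqref{eq:Pep}. Instead, we show that any time interval of unit length produces a controlled loss (Section \ref{sec:uniform}), while most such intervals produce a definite gain unless $\mathcal H$ is small (Section \ref{sec:rough}). Hence $\mathcal H$ is small at some time. A second functional shows that this forces convergence to $E_1$, with a threshold independent of $\ep$ (Section \ref{sec:basin}). The proof is completed in Section \ref{sec:completion}. No existence or regularity theory for \eqref{eq:P0} is needed.

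Several of the tools have precedents. Entropy estimates are commonly used to derive cross-diffusion systems as fast reaction limits \cite{BPR,DDJ}. Keeping only supersolution inequalities in a limit is an idea from \cite{Pierre}; see \cite{Winkler} for a logarithmic version. Volterra's function with the weight $\theta^2$, which we modify in Section \ref{sec:basin}, was used for heterogeneous competition systems by Ni, Shi and Wang \cite{NSW}.

\section{Entropies for the limiting system}\label{sec:entropy}

Any pair $(z,\zeta)$ is the value and gradient of an affine function, so we may compute $Q$ from \eqref{eq:Q}. Since $Q$ is unchanged when $u$ is multiplied by a constant, we may also assume that $U=1$ at the point in question.

\subsection{Three species}

\begin{proposition}\label{prop:three}
Let $1=d_1<d_2<d_3$. Then an entropy is given by
\[
k=1+\frac1{d_2},\qquad \Phi(u)=\log\frac{u_1+u_2}{u_1}+\int_0^{p_3}\frac{y^{k-1}}{1-y}\,dy .
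\]
\end{proposition}

\begin{proof}
Note that $1<k<2$. With $S=u_1+u_2$, differentiation gives
\[
\xi_3=u_3^{k-1},\qquad \xi_2=\frac{U^k-u_3^k}{S},\qquad \xi_1=\xi_2-\frac{U^k}{u_1}.
\]
Thus $\phi_3=p_3^k$, $\phi_2=p_2\psi(p_3)$ and $\phi_1=p_1\psi(p_3)-1$, where $\psi(y)=(1-y^k)/(1-y)$ belongs to $C^1([0,1])$. Since $\partial p_i/\partial z_j=p_i(\delta_{ij}-p_j)$ is bounded, (E1) holds.

To prove (E2), let $U=1$ and put $q=p_3$, $\tau=u_1/S$ and $\alpha=\nabla\log S$. Then $a=(1-q)\alpha+q\zeta_3$. Define
\[
g(y)=\alpha+\frac{a-\alpha}{y}\quad(q\le y\le1),\qquad \langle f\rangle=\int_q^1f(y)\,ky^{k-1}\,dy .
\]
We have $g(1)=a$, $g(q)=\zeta_3$, $yg'=\alpha-g$ and $\langle1\rangle=1-q^k$. Integrating the derivatives of $ky^kg$ and $ky^k|g|^2$ over $[q,1]$, we obtain
\begin{align}
k(a-q^k\zeta_3)&=(1-q^k)\alpha+(k-1)\langle g\rangle,\label{eq:g1}\\
k\big(|a|^2-q^k|\zeta_3|^2\big)&=2\alpha\cdot\langle g\rangle-(2-k)\langle|g|^2\rangle .\label{eq:g2}
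\end{align}
By \eqref{eq:g1},
\[
S\nabla\xi_2=k(a-q^k\zeta_3)-(1-q^k)\alpha=\langle g\rangle/d_2 .
\]
Since $(d_2-1)/d_2=2-k$, we also have
\[
\nabla u_1+d_2\nabla u_2=d_2S\,[\alpha-(2-k)\tau\zeta_1].
\]
Therefore
\begin{align*}
Q&=\nabla\xi_2\cdot(\nabla u_1+d_2\nabla u_2)-\nabla(U^k/u_1)\cdot\nabla u_1+d_3\nabla\xi_3\cdot\nabla u_3\\
&=\langle g\rangle\cdot[\alpha-(2-k)\tau\zeta_1]+|\zeta_1|^2-ka\cdot\zeta_1+\frac{d_3}{d_2}q^k|\zeta_3|^2 .
\end{align*}
Eliminating $\alpha\cdot\langle g\rangle$ by \eqref{eq:g2} and completing the squares, we arrive at the identity
\begin{equation}\label{eq:sos}
\begin{split}
Q={}&\frac k2|\zeta_1-a|^2+\Big(\frac{d_3}{d_2}-\frac k2\Big)q^k|\zeta_3|^2\\
&+\frac{2-k}2\Big\{\big\langle|g-\tau\zeta_1|^2\big\rangle+\big[1-\tau^2(1-q^k)\big]|\zeta_1|^2\Big\}.
\end{split}
\end{equation}
Every term is non-negative. Moreover,
\[
1-\tau^2(1-q^k)\ge\max\{1-\tau,q^k\}\ge\max\{p_2,p_3\}^2\ge\tfrac14(1-p_1)^2 .
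\]
Since $|a|^2\le2|\zeta_1-a|^2+2|\zeta_1|^2$, this proves (E2).
\end{proof}

\subsection{Any number of species}

For $1<\lambda<d_N$, divide the community at the rate $\lambda$:
\[
S_\lambda=\sum_{d_i<\lambda}u_i,\qquad s_\lambda=U-S_\lambda .
\]

\begin{proposition}\label{prop:many}
Let $1=d_1<\dots<d_N\le4$. Then an entropy is given by
\[
k=2,\qquad \Phi(u)=\int_1^{d_N}\Big(\frac{S_\lambda}U-1-\log\frac{S_\lambda}U\Big)d\lambda .
\]
\end{proposition}

\begin{proof}
Differentiation gives
\[
\xi_i=\int_1^{d_i}s_\lambda\,d\lambda-\int_{d_i}^{d_N}\frac{s_\lambda^2}{S_\lambda}\,d\lambda .
\]
Hence $\phi_i=u_i\xi_i/U^2\le d_Np_i$. Also, $\phi_i$ is a polynomial in the $p_j$ and in the finitely many ratios $u_i/S_\lambda$ with $\lambda>d_i$. These are bounded and have bounded derivatives in $z$, so (E1) holds.

Let $U=1$ and put $X_\lambda=a-\nabla\log S_\lambda$. Then
\begin{gather*}
\nabla S_\lambda=S_\lambda(a-X_\lambda),\qquad \nabla s_\lambda=s_\lambda a+S_\lambda X_\lambda,\\
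\nabla\frac{s_\lambda^2}{S_\lambda}=\frac{s_\lambda}{S_\lambda}\big[s_\lambda a+(2-s_\lambda)X_\lambda\big],\qquad
|\nabla s_\lambda|^2-\nabla\frac{s_\lambda^2}{S_\lambda}\cdot\nabla S_\lambda=|X_\lambda|^2 .
\end{gather*}
The last formula is Picone's identity. Next, we have
\[
Q=\int_1^{d_N}\Big[\nabla s_\lambda\cdot\nabla\sum_{d_i\ge\lambda}d_iu_i-\nabla\frac{s_\lambda^2}{S_\lambda}\cdot\nabla\sum_{d_i<\lambda}d_iu_i\Big]d\lambda ,
\]
and the two sums equal $\lambda s_\lambda+\int_\lambda^{d_N}s_\mu\,d\mu$ and $\lambda S_\lambda-\int_1^\lambda S_\mu\,d\mu$, respectively. With $Y=\int_1^{d_N}\nabla s_\lambda\,d\lambda$, it follows that
\begin{equation}\label{eq:QN}
Q=\int_1^{d_N}\lambda|X_\lambda|^2d\lambda+\frac12|Y|^2+\int_1^{d_N}\!\!\int_1^\lambda\nabla\frac{s_\lambda^2}{S_\lambda}\cdot\nabla S_\mu\,d\mu\,d\lambda .
\end{equation}
For $\mu<\lambda$ we have $S_\mu\le S_\lambda$. Using the inequality $P\cdot P'\ge-\frac14|P-P'|^2$, we bound the last integrand as follows:
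\begin{align*}
\frac{S_\mu}{S_\lambda}\big[s_\lambda a+(2-s_\lambda)X_\lambda\big]\cdot\big[s_\lambda a-s_\lambda X_\mu\big]
&\ge-\frac14\big|(2-s_\lambda)X_\lambda+s_\lambda X_\mu\big|^2\\
&\ge-|X_\lambda|^2-\frac13|X_\mu|^2 .
\end{align*}
By convexity, the second inequality only needs to be checked at $s_\lambda=0$ and $s_\lambda=1$. The first case is clear, and the second is $|X_\lambda+X_\mu|^2\le4|X_\lambda|^2+\frac43|X_\mu|^2$. Since $d_N\le4$, \eqref{eq:QN} now gives
\[
Q\ge\int_1^{d_N}\Big(1-\frac{d_N-\lambda}3\Big)|X_\lambda|^2d\lambda+\frac12|Y|^2
\ge\int_1^{d_N}\frac{\lambda-1}3|X_\lambda|^2d\lambda+\frac12|Y|^2 .
\]
As $X_\lambda$ is constant on each interval $(d_j,d_{j+1}]$, the right side controls $\max_\lambda|X_\lambda|^2+|Y|^2$. On $(1,d_2)$ we have $X_\lambda=a-\zeta_1$ and $s_\lambda=1-p_1$. Finally,
\[
(d_2-1)(1-p_1)|a|\le|a|\int_1^{d_N}s_\lambda\,d\lambda\le|Y|+\int_1^{d_N}|X_\lambda|\,d\lambda .
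\]
This proves (E2).
\end{proof}

\section{Uniform estimates for the perturbed system}\label{sec:uniform}

In this section and the next we fix an entropy $(k,\Phi)$, and we define
\[
\Gamma(z)=K\log\sum_ie^{z_i}-\phi(z).
\]
We have $\sum_i\phi_i=0$ by homogeneity. Hence, by (E1), $\Gamma$ has bounded second derivatives and
\begin{equation}\label{eq:Gamma}
\Gamma_i=Kp_i-\phi_i\ge0,\qquad \sum_i\Gamma_i=K .
\end{equation}
When $U=m$, the first term of $\Gamma$ is independent of time. Its purpose is to make $\Gamma$ non-decreasing in each variable, so that lower bounds for $\partial_tz_i$ will suffice.

For an admissible solution and $j=0,1,2,\dots$, put
\[
I_j=\int_j^{j+1}\!\!\int_\Omega m^k\,\Gamma(z)\,dx\,dt,\qquad
\mathcal G_j=\int_j^{j+2}\!\!\int_\Omega\Big(\sum_i|\nabla z_i|^2+\ep h^2\Big)dx\,dt .
\]
Since $\Gamma(z)\le K\log U$, the sequence $(I_j)$ is bounded above.

\begin{lemma}\label{lem:uniform}
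There exist $C_1,C_2>0$ such that, for every $\ep>0$ and every admissible solution,
\[
\limsup_{\ell\to\infty}\frac1\ell\sum_{j=0}^{\ell-1}\mathcal G_j\le C_1,
\qquad I_{j+1}-I_j\ge-C_2\big(1+\sqrt{\mathcal G_j}\big)\quad\text{for all }j .
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:zU}
\partial_tz_i=d_i\big(\Delta z_i+|\nabla z_i|^2\big)+h,\qquad \partial_tU=\Delta W+mh-\ep h^2 .
\end{equation}
Integration by parts and Young's inequality give
\begin{equation}\label{eq:log}
\begin{split}
\frac d{dt}\int_\Omega(mz_i-U)\,dx&=\int_\Omega\big(d_im|\nabla z_i|^2-d_i\nabla m\cdot\nabla z_i+\ep h^2\big)dx\\
&\ge c\int_\Omega\big(|\nabla z_i|^2+\ep h^2\big)dx-C .
\end{split}
\end{equation}
The integral on the left is bounded above. Averaging in time proves the first assertion.

Let $\bar z_i=\int_\Omega mz_i\,dx/\int_\Omega m\,dx$. By \eqref{eq:log} and the boundedness of $U$, we have $\bar z_i(t)-\bar z_i(t+1)\le C$. Therefore, by \eqref{eq:Gamma},
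\begin{align*}
\Gamma(z(t))-\Gamma(z(t+1))&\le K\sum_i\big(z_i(t)-z_i(t+1)\big)_+\\
&\le C+K\sum_i\big(|z_i-\bar z_i|(t)+|z_i-\bar z_i|(t+1)\big).
\end{align*}
We multiply by $m^k$ and integrate over $\Omega\times(j,j+1)$. The second assertion then follows from the Poincar\'e and Cauchy--Schwarz inequalities.
\end{proof}

\section{Rough convergence to the slowest disperser}\label{sec:rough}

We begin with the consequence of heterogeneity that drives selection. Write $\hat a=\nabla\log m$. By \eqref{eq:m}, $\hat a$ is bounded and is non-zero on a set of positive measure.

\begin{lemma}\label{lem:coercive}
For each $\delta>0$ there exists $c_\delta>0$ with the following property. Let $y\in H^1(\Omega)$, let $\gamma\ge0$ be a constant, and put $q=\gamma e^y$. If either $\gamma=0$ or $-\int_\Omega\log q\,dx\ge\delta$, then
\[
\int_\Omega\big(|\nabla y|^2+(1-q)^2|\hat a|^2\big)dx\ge c_\delta .
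\]
\end{lemma}

\begin{proof}
The case $\gamma=0$ is clear. Suppose that the integral tends to zero along a sequence with $\gamma>0$. By the Poincar\'e inequality, the difference between $\log q$ and its mean tends to zero in $L^2$, and almost everywhere along a subsequence. Hence $\limsup q\le e^{-\delta/|\Omega|}<1$ almost everywhere. This contradicts Fatou's lemma, applied to $(1-q)^2|\hat a|^2$.
\end{proof}

In the next lemma it is essential that $c_0$ does not depend on $R$.

\begin{lemma}\label{lem:gain}
For each $\delta>0$ there exists $c_0>0$ with the following property. Given $R\ge1$, for all sufficiently small $\ep$, every admissible solution with $\mathcal G_0\le R$ and $\mathcal H\ge\delta$ on $[0,2]$ satisfies $I_1-I_0\ge c_0$.
\end{lemma}

\begin{proof}
Fix $R$, and take any sequence of such solutions $u^\ep$ with $\ep\to0$. It suffices to find a subsequence along which
\begin{equation}\label{eq:goal}
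\liminf\,(I_1^\ep-I_0^\ep)\ge c\,c_\delta,
\end{equation}
where $c$ depends only on $m$ and the entropy; we can then take $c_0=c\,c_\delta/2$. Double integrals below are over $\Omega_2=\Omega\times(0,2)$.

\medskip\noindent\emph{Step 1: compactness.}
Let $y_i^\ep=z_i^\ep+(m-U^\ep)/m$. By \eqref{eq:zU},
\begin{equation}\label{eq:y}
\partial_ty_i^\ep=d_i\big(\Delta z_i^\ep+|\nabla z_i^\ep|^2\big)-\frac{\Delta W^\ep}m+\frac{\ep(h^\ep)^2}m .
\end{equation}
Since $\mathcal G_0\le R$ and $u^\ep$ is bounded, the gradients of $z_i^\ep$, $u_i^\ep$ and $y_i^\ep$ are bounded in $L^2(\Omega_2)$. Also $\|m-U^\ep\|_{L^2(\Omega_2)}^2\le\ep R$. By \eqref{eq:y} and the boundary conditions, $\partial_ty_i^\ep$ is bounded in $L^1(0,2;W^{1,n+1}(\Omega)^*)$. In particular, the spatial mean of $y_i^\ep$ has uniformly bounded variation in time.

Let $\omega_i^\ep$ be the mean of $y_i^\ep$ over $\Omega_2$. These numbers are bounded above, but they may tend to $-\infty$. The functions $y_i^\ep-\omega_i^\ep$ are bounded in $L^2(0,2;H^1(\Omega))$, and they have the bound on time derivatives just stated. By the Aubin--Lions--Simon lemma \cite[Corollary 4]{Simon}, they are precompact in $L^2(\Omega_2)$. Along a subsequence, therefore, $e^{\omega_i^\ep}\to\gamma_i\in[0,\infty)$ and
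\begin{equation}\label{eq:conv}
z_i^\ep-\omega_i^\ep\to\hat z_i\ \text{ in }L^2\text{ and a.e.},\qquad
\nabla z_i^\ep\rightharpoonup\zeta_i:=\nabla\hat z_i\ \text{ in }L^2 .
\end{equation}
Put $\hat p_i=\gamma_ie^{\hat z_i}/m$. Then $u_i^\ep\to m\hat p_i$ boundedly and almost everywhere, so that $\nabla u_i^\ep=u_i^\ep\nabla z_i^\ep\rightharpoonup m\hat p_i\zeta_i$. Since $U^\ep\to m$, we conclude that
\begin{equation}\label{eq:constraint}
\sum_i\hat p_i=1,\qquad \sum_i\hat p_i\zeta_i=\hat a,\qquad
\nabla W^\ep\rightharpoonup m\hat b,\quad\text{where }\hat b=\sum_id_i\hat p_i\zeta_i .
\end{equation}

\medskip\noindent\emph{Step 2: the limiting inequalities.}
Multiply \eqref{eq:y} by a non-negative $\beta\in C^1(\overline{\Omega_2})$ that vanishes near $t=0$ and $t=2$, and integrate by parts. We discard the last term, which is non-negative, and use weak lower semicontinuity for the term $\beta|\nabla z_i^\ep|^2$. This gives
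\begin{equation}\label{eq:super}
-\iint\hat z_i\,\partial_t\beta\ge\iint\big(\beta f_i+\nabla\beta\cdot A_i\big),
\end{equation}
where
\[
f_i=d_i|\zeta_i|^2-\hat a\cdot\hat b\in L^1(\Omega_2),\qquad A_i=\hat b-d_i\zeta_i\in L^2(\Omega_2).
\]

\medskip\noindent\emph{Step 3: a one-sided chain rule.}
Fix a member $\ep$ of the sequence, and put
\[
Z^\ep=\hat z+\omega^\ep,\qquad \beta_i=m^k\,\Gamma_i(Z^\ep),\qquad \chi(t)=1-|t-1| .
\]
We claim that
\begin{equation}\label{eq:chain}
-\iint\chi'\,m^k\,\Gamma(Z^\ep)\ge\iint\chi\sum_i\big(\beta_if_i+\nabla\beta_i\cdot A_i\big).
\end{equation}
By approximation, it is enough to prove this for non-negative $\chi\in C_c^1(0,2)$. Denote by $(\cdot)_\sigma$ the convolution in time with a non-negative mollifier supported in $(-\sigma,\sigma)$. For $\sigma<t<2-\sigma$, \eqref{eq:super} yields
\[
\int_\Omega\beta\,\partial_t(\hat z_i)_\sigma\,dx\ge\int_\Omega\big(\beta\,(f_i)_\sigma+\nabla\beta\cdot(A_i)_\sigma\big)dx
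\]
for all non-negative $\beta\in C^1(\overline\Omega)$. By density, the same is true for all non-negative $\beta\in H^1(\Omega)\cap L^\infty(\Omega)$. In view of \eqref{eq:Gamma}, we may take $\beta=m^k\Gamma_i(\hat z_\sigma+\omega^\ep)$. The sum of the left sides over $i$ is then $\frac d{dt}\int_\Omega m^k\Gamma(\hat z_\sigma+\omega^\ep)\,dx$.

Multiply by $\chi$, integrate in time, and let $\sigma\to0$. On the support of $\chi$ we have $\hat z_\sigma\to\hat z$ in $L^2_tH^1_x$, and almost everywhere along a sequence. Since $\Gamma_i$ and $\Gamma_{ij}$ are bounded and continuous, the test functions converge to $\beta_i$ boundedly almost everywhere, and their gradients converge in $L^2$. This proves \eqref{eq:chain}.

\medskip\noindent\emph{Step 4: conclusion.}
Evaluate $p_i$, $\phi_i$ and $\phi_{ij}$ at $Z^\ep$, and put $a=\sum_jp_j\zeta_j$. Since $\nabla p_i=p_i(\zeta_i-a)$, we have
\[
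\nabla\beta_i-\beta_i\zeta_i=m^k\Big[Kp_i(k\hat a-a)-\sum_j\phi_{ij}\zeta_j-\phi_i(k\hat a-\zeta_i)\Big].
\]
Together with $\sum_i\beta_i=Km^k$ and \eqref{eq:Qz}, this gives
\begin{align*}
m^{-k}\sum_i\big(\beta_if_i+\nabla\beta_i\cdot A_i\big)
={}&Q(Z^\ep,\zeta)+k(\hat a-a)\cdot\sum_id_i\phi_i\zeta_i\\
&+K\Big[(k-1)\hat a\cdot\hat b-(k\hat a-a)\cdot\sum_id_ip_i\zeta_i\Big].
\end{align*}
By \eqref{eq:constraint}, both $a-\hat a$ and $\sum_id_ip_i\zeta_i-\hat b$ are bounded by $C|p-\hat p||\zeta|$. Hence, by (E2), the right side is at least
\[
c\big(|\zeta_1-\hat a|^2+(1-\hat p_1)^2|\hat a|^2\big)-C|p-\hat p|\,|\zeta|^2 .
\]
Now let $\ep\to0$. We have $p(Z^\ep)\to\hat p$ almost everywhere, while $|\zeta|^2$ is a fixed integrable function. So the last term tends to zero in $L^1$. Since $\Gamma$ is Lipschitz, \eqref{eq:conv} shows that the left side of \eqref{eq:chain} equals $I_1^\ep-I_0^\ep+o(1)$. Therefore
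\begin{equation}\label{eq:liminf}
\liminf\,(I_1^\ep-I_0^\ep)\ge c\iint\chi\big(|\zeta_1-\hat a|^2+(1-\hat p_1)^2|\hat a|^2\big).
\end{equation}
If $\gamma_1>0$, then \eqref{eq:theta} and \eqref{eq:conv} imply that $\mathcal H^\ep\to-\int_\Omega\log\hat p_1\,dx$ in $L^1(0,2)$. This limit is thus at least $\delta$ for almost every $t$. Whether or not $\gamma_1=0$, Lemma \ref{lem:coercive} applies at almost every time, with $y=\hat z_1-\log m$ and $q=\hat p_1$. Since $\int_0^2\chi\,dt=1$, \eqref{eq:liminf} gives \eqref{eq:goal}.
\end{proof}

\begin{proposition}\label{prop:rough}
Suppose that $(d_i)_{i=1}^N$ has an entropy, and let $\delta>0$. For all sufficiently small $\ep$, every admissible solution satisfies $\mathcal H(t_0)<\delta$ for some $t_0\ge0$.
\end{proposition}

\begin{proof}
Take $C_1,C_2$ from Lemma \ref{lem:uniform} and $c_0$ from Lemma \ref{lem:gain}. Choose $R\ge1$ with $(c_0+2C_2)C_1/\sqrt R\le c_0/2$, and let $\ep$ be small enough for Lemma \ref{lem:gain} to apply. Suppose that an admissible solution has $\mathcal H\ge\delta$ at all times. Then
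\[
I_{j+1}-I_j\ge c_0-\frac{c_0+2C_2}{\sqrt R}\,\mathcal G_j\qquad\text{for all }j .
\]
Indeed, if $\mathcal G_j\le R$, this follows from Lemma \ref{lem:gain} applied to $u(\cdot,\cdot+j)$. If $\mathcal G_j>R$, it follows from Lemma \ref{lem:uniform}, because $\mathcal G_j/\sqrt R\ge\sqrt{\mathcal G_j}\ge1$. Summing over $j$, we obtain $\liminf_{\ell\to\infty}I_\ell/\ell\ge c_0/2$. This is impossible, as $(I_\ell)$ is bounded above.
\end{proof}

\section{A uniform basin of attraction}\label{sec:basin}

Linear stability of $E_1$ does not finish the proof. The neighborhood that it provides may shrink with $\ep$, and smallness of $\mathcal H$ gives no pointwise information. The next result deals with both points. It holds for all $N$ and all rates.

\begin{proposition}\label{prop:basin}
There exist $\delta>0$ and $\ep_1>0$ such that, if $\ep<\ep_1$, every admissible solution with $\mathcal H(t_0)<\delta$ for some $t_0\ge0$ converges uniformly to $E_1$.
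\end{proposition}

Throughout this section, let
\begin{gather*}
v=u/\theta,\qquad V=\sum_iv_i,\qquad \mathbf e=(1,0,\dots,0),\qquad w=v-\mathbf e,\\
b=\nabla\log\theta,\qquad Df=\nabla f+bf,\qquad \Theta=|\nabla w|^2+|b|^2|w|^2 .
\end{gather*}
By \eqref{eq:theta}, $V$ and $b$ are bounded uniformly for small $\ep$. Put $M=2Nd_N^2$, $\kappa=M+N-2$ and $G(s)=\eta\log(1+s/\eta)$, where $\eta>0$ is to be chosen. Define
\begin{equation}\label{eq:F}
F(v)=M(V-1-\log v_1)+\sum_{i\ge2}\big(V-1-\log(v_1+v_i)\big)-\kappa\sum_{i\ge2}G(p_i),
\end{equation}
and write $F_i=\partial F/\partial v_i$. The function $F$ extends smoothly to a neighborhood of $\mathbf e$, and the choice of $\kappa$ gives $F_i(\mathbf e)=0$ for all $i$. With $H(s)=s-1-\log s$, we can write
\[
F=(\kappa+1)H(V)-M\log p_1-\sum_{i\ge2}\log(p_1+p_i)-\kappa\sum_{i\ge2}G(p_i).
\]
Now $-\sum_{i\ge2}\log(p_1+p_i)\ge(N-2)(1-p_1)$ and $0\le\sum_{i\ge2}G(p_i)\le1-p_1$. It follows that
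\begin{gather}
H(V)+H(p_1)\le F\le(\kappa+1)(V-1-\log v_1),\label{eq:Fbounds}\\
\rho:=\sum_iv_iF_i=(\kappa+1)(V-1).\label{eq:radial}
\end{gather}
The dissipation of $F$ by diffusion will be
\begin{equation}\label{eq:J}
J=\sum_i\nabla F_i\cdot\nabla v_i+\sum_{i\ge2}(d_i-1)DF_i\cdot Dv_i=B+b\cdot\nabla A+|b|^2A,
\end{equation}
where $B=\sum_id_i\nabla F_i\cdot\nabla v_i$ and $A=\sum_{i\ge2}(d_i-1)v_iF_i$.

\begin{lemma}\label{lem:J}
There exist $\eta,r>0$, independent of $\ep$ and of the admissible solution, such that
\[
J\ge c\,\Theta-C(V-1)^2-C\,\mathbf 1_{\{|w|>r\}} .
\]
\end{lemma}

\begin{proof}
In Steps 1 and 2 the constants do not depend on $\eta$.

\medskip\noindent\emph{Step 1: a global bound for $B$.}
Let $\Lambda^2=\sum_{i=1}^N|\nabla v_i|^2/(v_1+v_i)^2$, and note that $|\nabla v_i|\le2V\Lambda$. The first two terms of \eqref{eq:F} contribute to $B$ the amount
\[
M\frac{|\nabla v_1|^2}{v_1^2}+\sum_{i\ge2}\frac{(\nabla v_1+\nabla v_i)\cdot(\nabla v_1+d_i\nabla v_i)}{(v_1+v_i)^2}\ \ge\ \frac12\Lambda^2 ,
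\]
because each numerator in the sum is at least $\frac12|\nabla v_i|^2-2d_N^2|\nabla v_1|^2$.

Next put $X=\nabla V/V$ and $Y=\sum_jd_j\nabla v_j/V$, both of which are bounded by $C\Lambda$. We have
\[
G''=-(G')^2/\eta,\qquad (sG')'=(G')^2,\qquad 0<G'\le1,\qquad sG'\le\eta .
\]
With $G'=G'(p_i)$ and $Z=G'\nabla p_i$, the contribution of $-G(p_i)$ to $B$ is
\begin{align*}
&-d_i\nabla\frac{G'}V\cdot\nabla v_i+V\,\nabla\frac{p_iG'}V\cdot Y\\
&\qquad=d_i\Big[\frac{|Z|^2}\eta+\Big(1+\frac{p_iG'}\eta\Big)Z\cdot X+p_iG'|X|^2\Big]+G'Z\cdot Y-p_iG'X\cdot Y\\
&\qquad\ge\eta^{-1}|Z|^2-C|Z|\Lambda-C\eta\Lambda^2\ \ge\ -C'\eta\Lambda^2 .
\end{align*}
Thus $B\ge\Lambda^2/4$ if $\eta$ is small.

\medskip\noindent\emph{Step 2: the quadratic part of $J$ at $\mathbf e$.}
The Hessian of $F$ at $\mathbf e$ is $T+(\kappa/\eta)\operatorname{diag}(0,1,\dots,1)$, where the matrix $T$ is independent of $\eta$ and $T_{11}=\kappa+1\ge2$. If $F$ is replaced by its quadratic Taylor polynomial at $\mathbf e$, then $J$ becomes
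\begin{align*}
J_0={}&\sum_{i,j}T_{ij}\nabla w_j\cdot\nabla w_i+\sum_{i\ge2}\sum_j(d_i-1)T_{ij}Dw_j\cdot Dw_i\\
&+\frac\kappa\eta\sum_{i\ge2}\big(|\nabla w_i|^2+(d_i-1)|Dw_i|^2\big).
\end{align*}
Let $\Sigma=\sum_{i\ge2}(|\nabla w_i|^2+|b|^2w_i^2)$. Since $d_i>1$ for $i\ge2$, the last sum in $J_0$ is at least $c\Sigma$. By Young's inequality,
\[
J_0\ge|\nabla w_1|^2-|b|^2w_1^2+(c/\eta-C)\Sigma .
\]
Moreover $w_1^2\le2(V-1)^2+2N\sum_{i\ge2}w_i^2$. Hence $J_0\ge\Theta-4|b|^2(V-1)^2$ if $\eta$ is small.

\medskip\noindent\emph{Step 3: conclusion.}
Fix $\eta$ as required in Steps 1 and 2. For small $|w|$, Taylor's formula gives $|J-J_0|\le C|w|\Theta$. This proves the lemma on $\{|w|\le r\}$ for some $r>0$.

For $i\ge2$, the quantity $v_iF_i$ is the sum of $(\kappa+1)v_i-v_i/(v_1+v_i)$ and a smooth function of $p$ on the closed simplex. Therefore $|A|\le C$ and $|\nabla A|\le C\Lambda$. By \eqref{eq:J} and Step 1, we have $J\ge\Lambda^2/8-C$ everywhere. Since $\Theta\le C(\Lambda^2+1)$, the lemma also holds on $\{|w|>r\}$.
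\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:basin}]
Let $\mathcal F(t)=\int_\Omega\theta^2F(v)\,dx$. The equation for $\theta$ gives $h=-\Delta\theta/\theta+\theta(1-V)/\ep$. Integrating by parts, we find
\[
\mathcal F'=-\int_\Omega\theta^2\Big(\sum_id_iDF_i\cdot Dv_i-b\cdot D\rho\Big)dx+\frac1\ep\int_\Omega\theta^3\rho\,(1-V)\,dx .
\]
The expression in large parentheses equals $J$, because
\[
\sum_iDF_i\cdot Dv_i=\sum_i\nabla F_i\cdot\nabla v_i+b\cdot D\rho .
\]
By \eqref{eq:radial}, the last integrand is $-(\kappa+1)\theta^3(V-1)^2$. For small $\ep$, this absorbs the term $C(V-1)^2$ of Lemma \ref{lem:J}. Thus
\begin{equation}\label{eq:Fprime}
\mathcal F'\le-c\int_\Omega\Theta\,dx+C\,\big|\{|w|>r\}\big| .
\end{equation}

Let $\psi=(|w|-r/2)_+$. By the lower bound in \eqref{eq:Fbounds}, $F\ge c$ wherever $\psi>0$, so that $|\{\psi>0\}|\le C\mathcal F$. If $\mathcal F$ is small, then $\psi$ vanishes on at least half of $\Omega$. The H\"older and Sobolev--Poincar\'e inequalities then give
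\[
\frac{r^2}4\big|\{|w|>r\}\big|\le\int_\Omega\psi^2dx\le\big|\{\psi>0\}\big|^{\frac1{n+1}}\|\psi\|_{L^{2+2/n}}^2\le C\mathcal F^{\frac1{n+1}}\int_\Omega|\nabla w|^2dx .
\]
By \eqref{eq:Fprime}, there is therefore $\delta'>0$, independent of $\ep$, such that
\[
\mathcal F'\le-c\int_\Omega\Theta\,dx\qquad\text{whenever }\mathcal F<\delta' .
\]
The upper bound in \eqref{eq:Fbounds} gives $\mathcal F\le C\mathcal H$. We choose $\delta$ so that $\mathcal H(t_0)<\delta$ implies $\mathcal F(t_0)<\delta'$. Then $\mathcal F<\delta'$ for all $t\ge t_0$, and $\int_{t_0}^\infty\int_\Omega\Theta\,dx\,dt<\infty$.

Now keep $\ep$ fixed. Since $m$ is non-constant, $b\not\equiv0$. By the Poincar\'e inequality, $\int_\Omega\Theta\,dx$ is at least a positive multiple of $\int_\Omega|w|^2dx$. Hence $w\in L^2(\Omega\times(t_0,\infty))$. Parabolic regularity shows that $w$ is uniformly continuous on $\overline\Omega\times[t_0+1,\infty)$. Consequently $w\to0$ uniformly as $t\to\infty$.
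\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Take $\delta$ and $\ep_1$ from Proposition \ref{prop:basin}. Let $\ep<\ep_1$ be small enough for Proposition \ref{prop:rough} to hold with this $\delta$. Any positive solution is admissible after a translation in time. It satisfies $\mathcal H(t_0)<\delta$ at some time by Proposition \ref{prop:rough}, and so it converges to $E_1$ by Proposition \ref{prop:basin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We verify the hypothesis of Proposition \ref{prop:morse}. For sets $I$ with one or two elements, it holds for every $\ep$ by \cite{Dockery}. If $I$ has at least three elements, then the rates $(d_i)_{i\in I}$ again satisfy (a) or (b). After division by their minimum, they have an entropy by Proposition \ref{prop:three} or \ref{prop:many}. Theorem \ref{thm:criterion} then gives the hypothesis for all $\ep$ below some $\ep_I>0$. We take $\ep_0$ to be the least of these finitely many numbers.
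\end{proof}

\section{Conclusion}

We have shown that three dispersal strategies, however different, cannot coexist in a large habitat with a positive heterogeneous growth rate: the slowest takes over from every positive initial state. The same is true of any number of strategies within a factor of four. For three species the mechanism is the identity \eqref{eq:sos}. It shows that the advantage which fast dispersers draw from spatial variation in frequencies cannot sustain a cycle in a saturated habitat.

We have not proved the conjecture in full. Our threshold $\ep_0$ comes from a compactness argument, and we do not show that it is uniform in the ratios of the rates. The positivity of $m$ is used throughout. Habitats of intermediate size are not covered, and neither are four or more species with $d_N>4d_1$ in general. For the latter, Theorem \ref{thm:criterion} gives a sufficient condition in large habitats which involves the diffusion rates alone.

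\appendix

\section{Estimates for the single species equilibrium}

We prove \eqref{eq:theta}. The first bound follows from the maximum principle. For $0<t\le1$, the kernel $P_t$ of the Neumann heat semigroup on a smooth bounded domain satisfies
\[
|P_t(x,y)|+\sqrt t\,|\nabla_xP_t(x,y)|\le Ct^{-n/2}e^{-c|x-y|^2/t};
\]
see, for example, \cite{Mora}. Since $\int_\Omega P_t(x,y)\,dy=1$ and $m$ is Lipschitz, it follows that
\begin{equation}\label{eq:heat}
\|e^{t\Delta}m-m\|_\infty\le C\sqrt t,\qquad \|\nabla e^{t\Delta}m\|_\infty\le C,\qquad
\|\nabla e^{t\Delta}f\|_\infty\le\frac C{\sqrt t}\|f\|_\infty .
\end{equation}
The smooth function $m_\ep=\ep^{-1}\int_\ep^{2\ep}e^{t\Delta}m\,dt$ satisfies the Neumann condition, and $\ep\Delta m_\ep=e^{2\ep\Delta}m-e^{\ep\Delta}m$. Hence
\[
\|m_\ep-m\|_\infty+\|\ep\Delta m_\ep\|_\infty\le C\sqrt\ep .
\]
Because $\min m>0$, for a large fixed $C'$ and all small $\ep$ the functions $m_\ep\pm C'\sqrt\ep$ are positive super- and subsolutions of $\ep\Delta\theta+\theta(m-\theta)=0$. By uniqueness of the positive solution, $\|\theta-m\|_\infty\le C\sqrt\ep$. The equation then gives $\|\Delta\theta\|_\infty\le C/\sqrt\ep$. Finally, applying \eqref{eq:heat} to each term of
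\[
\theta=e^{\ep\Delta}m+e^{\ep\Delta}(\theta-m)-\int_0^\ep e^{t\Delta}\Delta\theta\,dt ,
\]
we obtain $\|\nabla\theta\|_\infty\le C$.

\begin{thebibliography}{99}

\bibitem{Altenberg} L. Altenberg, \emph{Resolvent positive linear operators exhibit the reduction phenomenon}, Proc. Natl. Acad. Sci. USA 109 (2012), 3705--3710.

\bibitem{BaiHeNi} X. Bai, X. He and W.-M. Ni, \emph{Dynamics of a periodic-parabolic Lotka--Volterra competition-diffusion system in heterogeneous environments}, J. Eur. Math. Soc. 25 (2023), 4583--4637.

\bibitem{BPR} D. Bothe, M. Pierre and G. Rolland, \emph{Cross-diffusion limit for a reaction-diffusion system with fast reversible reaction}, Comm. Partial Differential Equations 37 (2012), 1940--1966.

\bibitem{CL} R. S. Cantrell and K.-Y. Lam, \emph{On the evolution of slow dispersal in multispecies communities}, SIAM J. Math. Anal. 53 (2021), 4933--4964; arXiv:2008.08498.

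\bibitem{DDJ} E. S. Daus, L. Desvillettes and A. J\"ungel, \emph{Cross-diffusion systems and fast-reaction limits}, arXiv:1710.03590.

\bibitem{Dockery} J. Dockery, V. Hutson, K. Mischaikow and M. Pernarowski, \emph{The evolution of slow dispersal rates: a reaction diffusion model}, J. Math. Biol. 37 (1998), 61--83.

\bibitem{Hastings} A. Hastings, \emph{Can spatial variation alone lead to selection for dispersal?}, Theoret. Population Biol. 24 (1983), 244--251.

\bibitem{HeZhou} M. He and P. Zhou, \emph{On a class of competition-diffusion-advection systems: multiple species}, arXiv:2611.40396.

\bibitem{HSZ} M. W. Hirsch, H. L. Smith and X.-Q. Zhao, \emph{Chain transitivity, attractivity, and strong repellors for semidynamical systems}, J. Dynam. Differential Equations 13 (2001), 107--131.

\bibitem{Hutson} V. Hutson, K. Mischaikow and P. Pol\'a\v{c}ik, \emph{The evolution of dispersal rates in a heterogeneous time-periodic environment}, J. Math. Biol. 43 (2001), 501--533.

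\bibitem{LL} K.-Y. Lam and Y. Lou, \emph{The principal Floquet bundle and the dynamics of fast diffusing communities}, Trans. Amer. Math. Soc. 377 (2024), 1--29.

\bibitem{Mora} X. Mora, \emph{Semilinear parabolic problems define semiflows on $C^k$ spaces}, Trans. Amer. Math. Soc. 278 (1983), 21--55.

\bibitem{NSW} W. Ni, J. Shi and M. Wang, \emph{Global stability of nonhomogeneous equilibrium solution for the diffusive Lotka--Volterra competition model}, Calc. Var. Partial Differential Equations 59 (2020); arXiv:1909.00537.

\bibitem{Novak} S. Novak, \emph{Habitat heterogeneities versus spatial type frequency variances as driving forces of dispersal evolution}, Ecol. Evol. 4 (2014), 4589--4597.

\bibitem{Pierre} M. Pierre, \emph{Weak solutions and supersolutions in $L^1$ for reaction-diffusion systems}, J. Evol. Equ. 3 (2003), 153--168.

\bibitem{PB} S. Pigolotti and R. Benzi, \emph{Selective advantage of diffusing faster}, Phys. Rev. Lett. 112 (2014), 188102.

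\bibitem{Simon} J. Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. 146 (1987), 65--96.

\bibitem{Winkler} M. Winkler, \emph{Large-data global generalized solutions in a chemotaxis system with tensor-valued sensitivities}, SIAM J. Math. Anal. 47 (2015), 3092--3115.

\end{thebibliography}

\end{document}
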